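\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \Ric{\mathrm{Ric}}
\newcommand \Span{\mathrm{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\mathrm{ad}}
\newcommand \Ad{\mathrm{Ad}}
\newcommand \R{\mathbb{R}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \g{\mathfrak{g}}
\newcommand \n{\mathfrak{n}}
\newcommand \fa{\mathfrak{a}}
\newcommand \fm{\mathfrak{m}}
\newcommand \fp{\mathfrak{p}}
\newcommand \fu{\mathfrak{u}}
\newcommand \fv{\mathfrak{v}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Homogeneous Einstein manifolds without conjugate points
\footnote{2020 \emph{Mathematics Subject Classification.} Primary: 53C30, 53C25, 53C24, 53C22.}}
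\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous Einstein manifold of negative scalar curvature is a solvmanifold, and so is
diffeomorphic to a Euclidean space. Its exponential map is a diffeomorphism exactly when it has no
conjugate points. This is the case for symmetric spaces of noncompact type and for many nonsymmetric
Einstein solvmanifolds of algebraic rank one. We prove that there are no such nonsymmetric examples in
higher rank: an irreducible Einstein solvmanifold of algebraic rank at least two without conjugate
points is a symmetric space. In particular, a bounded homogeneous domain is symmetric if and only if
its Bergman metric has no conjugate points.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $M$ be a complete simply connected Riemannian manifold. It has \emph{no conjugate points} if no
nonzero Jacobi field vanishes twice. Equivalently, the exponential map at every point is a
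diffeomorphism, or every geodesic segment is minimizing. Nonpositive sectional curvature is sufficient
for this, but is not necessary.

Suppose that $M$ is homogeneous and Einstein, with negative scalar curvature. B\"ohm and Lafuente
\cite{BL1, BL2} proved that $M$ is then a \emph{solvmanifold}, a simply connected solvable Lie group $G$
with a left invariant metric. By the theorems of Lauret \cite{L} and Heber \cite[Theorem 4.10]{H2}, the
group can be chosen to be of the following kind.

\begin{definition*}
A solvmanifold $G$ with Lie algebra $\g$ is of \emph{Iwasawa type} if the orthogonal complement $\fa$ of
$\n=[\g,\g]$ is abelian, the operator $\ad_A$ is symmetric and nonzero for every nonzero $A \in \fa$, and
one of these operators is positive definite on $\n$. The number $\dim \fa$ is the \emph{(algebraic)
rank} of $G$.
\end{definition*}

So $M$ is diffeomorphic to $\R^n$, and one would like to know when the exponential map provides the
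diffeomorphism. It does so for symmetric spaces of noncompact type. In rank one there are many other
examples, among them the Damek--Ricci spaces \cite{DR}. Nonsymmetric Einstein solvmanifolds of higher
rank are also plentiful \cite{H2, GK, T}, which leads to the following question:

\smallskip
Can an irreducible nonsymmetric Einstein solvmanifold of rank at least two be free of conjugate points?
\smallskip

The published results known to us assume the curvature to be nonpositive. Under that assumption, an
irreducible $M$ is symmetric if it is:
\begin{enumerate}[(a)]
    \item a bounded homogeneous domain with the Bergman metric \cite{DD};
    \item one of the quaternionic K\"ahler solvmanifolds of Alekseevskii \cite{C};
    \item a space in which every geodesic carries a nonzero parallel normal Jacobi field \cite{H1}
    (the Einstein condition is not needed here).
\end{enumerate}
Algebraic rank at least two is a much weaker condition than (c), as it gives parallel Jacobi fields only
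along the geodesics of the flats $g \exp \fa$. Moreover, finding a plane of positive curvature does not
produce conjugate points, so (a) and (b) leave the question open even for those two families. We answer
it in general.

\begin{theorem*}
A simply connected homogeneous Einstein manifold without conjugate points is a Riemannian product in
which every factor is a symmetric space or an Einstein solvmanifold of rank one. In particular, an
irreducible Einstein solvmanifold of rank at least two either is symmetric or has conjugate points.
\end{theorem*}

The irreducible factors of a bounded homogeneous domain are again such domains, and the only domains of
rank one are the balls \cite{PS}. The nonsymmetric Alekseevskii spaces are irreducible and have rank at
least two \cite{C}. So the Theorem strengthens (a) and (b) as follows.

\begin{corollary*}
A bounded homogeneous domain with the Bergman metric, or an Alekseevskii space, has no conjugate points
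if and only if it is symmetric.
\end{corollary*}

The Einstein condition cannot be omitted, as there are irreducible nonsymmetric solvmanifolds of higher
rank and of nonpositive curvature \cite{AW}. We make no attempt to classify the factors of rank one.

Section~\ref{s:plan} contains the first reductions and an outline of the argument. The details are in
Section~\ref{s:proof}.

\section{Plan of the proof}\label{s:plan}

The manifold is diffeomorphic to $\R^n$, so its Einstein constant is nonpositive. If the constant is
zero, the manifold is flat \cite{AK}. Otherwise, by \cite{BL1, L, H2}, it is a solvmanifold $G$ of Iwasawa
type with $\Ric = -c\,\<\cdot,\cdot\>$, $c>0$.

For $\beta \in \fa$, let $\n_\beta=\{X \in \n: [A,X]=\<\beta,A\>X \text{ for all } A \in \fa\}$, and let
$\Delta=\{\beta: \n_\beta \ne 0\}$ be the set of \emph{roots}. The roots span $\fa$ and lie in an open
half-space, $\n$ is the orthogonal sum of the $\n_\beta$'s, and
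$[\n_\alpha,\n_\beta] \subset \n_{\alpha+\beta}$. A partition of $\Delta$ into two mutually orthogonal
nonempty subsets splits $\g$ into an orthogonal sum of ideals, and $G$ into a Riemannian product. It is
therefore sufficient to prove that $G$ is symmetric provided that
\begin{enumerate}[(i)]
    \item $G$ is Einstein, of Iwasawa type, and has no conjugate points;
    \item $\dim \fa \ge 2$;
    \item $\Delta$ admits no such partition.
\end{enumerate}

We take a unit vector $h$ on an extreme ray of the convex cone spanned by $\Delta$. Let $\fu$ be the sum
of the root spaces belonging to this ray, and $\fm$ the sum of all the others. For a unit root vector
$X \in \fu$, the subalgebra $\Span(h,X)$ is tangent to a totally geodesic hyperbolic plane. Along the
geodesics of this plane, the Killing fields coming from $\fm$ can be written down in terms of
$H=\ad_{h|\fm}$ and $E=\ad_{X|\fm}$. In rank one, the geodesics of such planes were used in \cite{N},
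together with the trace of $J_Z^{}J_Z^t$ which appears in Lemma~\ref{l:totgeod}, to restrict the eigenvalues
of $\ad_h$.

The main step is Lemma~\ref{l:main}. Roughly speaking, it says that if such a Killing field is bounded,
then its length has the same limit at both ends of the geodesic. In nonpositive curvature this would follow
from convexity. Here we argue differently: if the limits differ, we construct a long geodesic which is
not minimizing. It comes from a local, but not global, minimum of a functional of one variable
(Lemma~\ref{l:model}), by the method of $\Gamma$-convergence of local minimizers \cite{KS}.

Combined with the Einstein condition on $\fa$, Lemma~\ref{l:main} shows that $H$ and $E$ belong to a
representation of $\mathfrak{sl}_2$ whose Weyl element is orthogonal. This gives a lower bound for $\|E\|$,
which the Einstein condition on $\fu$ turns into an equality (Lemma~\ref{l:sl2}). From the equality we
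obtain an isometry of $G$ acting on $\fa$ as the reflection in $h^\perp$
(Lemmas~\ref{l:totgeod} and~\ref{l:reflection}). These reflections force the isometry group to be
semisimple (Lemma~\ref{l:symmetric}), and the Theorem follows.

\section{Proof}\label{s:proof}

\subsection{Notation and basic facts}\label{ss:facts}

Let $G$ satisfy (i)--(iii), and let $h$, $\fu$, $\fm$ be as above. Denote $\fa'=\fa \cap h^\perp$. As the
ray $\R_+h$ is extreme, there is $A_0 \in \fa'$ with $\<\beta,A_0\> > 0$ for all the roots $\beta$ off
this ray. So $\fm$ is an ideal of $\g$, and $\fp=\R h \oplus \fu$ is a subalgebra commuting with $\fa'$.
Let $P=\exp \fp$ and $Q=P \times \exp \fa'$, a Riemannian product. Then $G=\exp \fm \rtimes Q$. We write
$\pi$ for the adjoint representation on $\fm$, both of $Q$ and of its Lie algebra. For operators on $\fm$
we use the inner product $\<S,T\>=\Tr ST^t$.

The velocity of a curve $g(t)$ is identified with $v=g^{-1}\dot g \in \g$, and the \emph{energy} of the
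curve is $\int \|v\|^2dt$. If $g=mq$, with $m(t) \in \exp \fm$ and $q(t) \in Q$, then
\begin{equation}\label{eq:velocity}
v=q^{-1}\dot q+\pi(q)^{-1}(m^{-1}\dot m),
\end{equation}
and the two terms are orthogonal. The equation of geodesics is
\begin{equation}\label{eq:geodesic}
\<\dot v,U\>=\<v,[v,U]\> \quad \text{for all } U \in \g.
\end{equation}

Let $\fv \subset \fm$ be a common eigenspace of the operators $\pi(z)$, $z \in \fa'$, with the eigenvalue
$\la(z)$. Then $\la(A_0)>0$, and $\fv$ is invariant under the operators $\pi(q)$, $q \in Q$, and their
transposes. For $w \in \fv$ we put $w_q=\pi(q)^tw$.

\begin{lemma}\label{l:facts}
\emph{1.} The subgroup $P$ is totally geodesic in $G$, so all its geodesics are minimizing. Along any of
them, the function $\<v,h\>$ is nonincreasing.

\emph{2.} Let $w \in \fv \setminus \{0\}$ and $R>0$, and let a curve $q(t)$ in $Q$ be a critical point,
with fixed endpoints, of the functional
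\begin{equation}\label{eq:reduced}
\int \|\dot q\|^2dt+R^2 \Bigl(\int \|w_q\|^2dt\Bigr)^{-1}.
\end{equation}
Put $\ve=R\,(\int \|w_q\|^2dt)^{-1}$, and let $m^{-1}\dot m=\ve\,\pi(q)w_q$. Then $mq$ is a geodesic of
$G$ whose energy equals \eqref{eq:reduced}. Moreover,
$\|\nabla_{\dot q}\dot q\| \le C\ve^2\|w_q\|^2$, where $C$ depends only on $\g$.
\end{lemma}

\begin{proof}
1. If $v \in \fp$ and $U \in \fa' \oplus \fm$, then $[v,U] \in \fm$, so the right hand side of
\eqref{eq:geodesic} vanishes. For $U=h$ it equals $-\<v,[h,v]\> \le 0$.

2. By \eqref{eq:velocity}, $v=v_0+u$, where $v_0=q^{-1}\dot q$ and $u=\ve w_q$. This gives the value of
the energy. The Euler--Lagrange equation of \eqref{eq:reduced} is
$$
\<\dot v_0,U\>=\<v_0,[v_0,U]\>-\<u,[U,u]\>, \qquad U \in \fp \oplus \fa'.
$$
It coincides with \eqref{eq:geodesic} for such $U$, and implies the estimate for the acceleration. For
$U \in \fm$, the vector $[u,U]$ lies in the sum of the eigenspaces of $\ad_{A_0}$ with eigenvalues greater
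than $\la(A_0)$, so $\<u,[u,U]\>=0$. Then \eqref{eq:geodesic} becomes $\dot u=\pi(v_0)^tu$, which holds by
the definition of $w_q$.
\end{proof}

Fix a unit root vector $X \in \fu$. Until the end of Subsection~\ref{ss:killing} we scale the metric so
that $[h,X]=X$ (with $h$ and $X$ unit). By \eqref{eq:geodesic}, the curve
\begin{equation}\label{eq:gamma}
\gamma(t)=\exp\bigl((\tanh t) X\bigr)\exp\bigl(-(\log\cosh t) h\bigr), \qquad
\gamma^{-1}\dot\gamma=-(\tanh t)\,h+(\cosh t)^{-1}X,
\end{equation}
is a unit speed geodesic of $P$. The next Lemma locates the almost minimizing curves between two of its
points.

\begin{lemma}\label{l:lens}
Let $t_- \le 0 \le t_+$ and $p \in P$. Put
$$
t=t_-+d(\gamma(t_-),p), \qquad \kappa=d(\gamma(t_-),p)+d(p,\gamma(t_+))-(t_+-t_-).
$$

\emph{1.} If $\kappa \le 1$, then $d(p,\gamma(t)) \le C$, where $C$ depends only on $P$.

\emph{2.} If $\kappa \to 0$ and $|t| \to \infty$, then $d(p,\gamma(t)) \to 0$.
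\end{lemma}

\begin{proof}
1. The group $P$ carries a left invariant metric of negative curvature \cite{He}, so it is Gromov
hyperbolic for every left invariant metric. Let $\xi(r)$, $r \in [t_-,t_++\kappa]$, be the unit speed
broken geodesic with vertices $\gamma(t_-)$, $p=\xi(t)$ and $\gamma(t_+)$. It is a $(1,1)$-quasigeodesic,
so it lies in a uniformly bounded neighborhood of $\gamma([t_-,t_+])$ \cite[III.H.1.7]{BH}. Comparing the
distances to $\gamma(t_-)$ we get $d(\xi(r),\gamma(r)) \le C$ for all $r$.

2. Take a sequence with $\kappa \to 0$ and $t \to +\infty$ (for $t \to -\infty$ interchange the two
endpoints). By \eqref{eq:gamma}, $\gamma(t)^{-1}\gamma(t+r) \to \exp(-rh)$. Along a subsequence, the curves
$\gamma(t)^{-1}\xi(t+r)$ converge to a unit speed geodesic $\xi_\infty$ with
$d(\xi_\infty(r),\exp(-rh)) \le C$. Either $\xi_\infty$ is defined on $\R$, or it is defined on
$(-\infty,r_0]$ and ends at $\exp(-r_0h)$.

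Let $\eta: P \to \R$ be the homomorphism with $d\eta=\<\cdot,h\>$. The function $\eta(\xi_\infty(r))+r$ is
bounded and nondecreasing, and it is concave by assertion 1 of Lemma~\ref{l:facts}. Hence it is constant,
the velocity of $\xi_\infty$ is $-h$, and $\xi_\infty(r)=\exp(U)\exp((r_1-r)h)$ for some $U \in \fu$ and
$r_1 \in \R$. We have $U=0$: in the first case because otherwise $e^{r\,\ad_h}U$ is unbounded as
$r \to +\infty$, and in the second case by the condition at $r_0$. So $d(p,\gamma(t-r_1)) \to 0$, and the
definition of $t$ gives $r_1=0$.
\end{proof}

\subsection{Killing fields along the geodesic $\gamma$}\label{ss:killing}

The Einstein condition is not used in this subsection. We begin with a variational problem in one
variable. For a measure $\nu$ on a segment $I$ and a number $R>0$, define
$$
\Phi(\zeta)=\int_I \zeta'^2d\tau+R^2\Bigl(\int_I e^{2\zeta}d\nu\Bigr)^{-1}, \qquad \zeta \in H^1(I).
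$$

\begin{lemma}\label{l:model}
Suppose that one of the following holds:

\emph{(A)} $I=[0,1]$ and $\nu$ is the Lebesgue measure plus a sufficiently large mass $K$ at $0$;

\emph{(B)} $I=[-1,1]$ and $\nu$ has density $1$ on $[0,1]$ and a constant positive density $k \ne 1$ on
$[-1,0]$.

Then there are $R>0$ and Lipschitz functions $\zeta_0,\zeta_1$ with the same boundary values such that,
among the functions with these boundary values,
\begin{equation}\label{eq:barrier}
\Phi(\zeta_0)<\inf_{\|\zeta-\zeta_0\|_\infty=1}\Phi(\zeta), \qquad
\Phi(\zeta_1)<\inf_{\|\zeta-\zeta_0\|_\infty \le 1}\Phi(\zeta).
\end{equation}
In case \emph{(A)} one can take $\zeta_0=0$.
\end{lemma}

\begin{proof}
(A) Take $R^2=K^{3/2}$ and $\zeta_0=0$. For $\|\zeta\|_\infty \le 1$, the second term of $\Phi$ is
$\sqrt K+O(K^{-1/2})$. For $\|\zeta\|_\infty=1$, the first term is at least $4$. If $\zeta_1$ equals
$\log K$ on $[\tfrac13,\tfrac23]$ and is affine on the two remaining segments, then
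$\Phi(\zeta_1) \le 6\log^2K+3K^{-1/2}$. So \eqref{eq:barrier} holds for large $K$.

(B) Reflecting $I$ and rescaling $\nu$ and $R$ if necessary, we can assume that $k>1$. Let $\Phi_*$ be the
same functional for the Lebesgue measure. By the Cauchy--Schwarz inequality, $\Phi_*(\zeta)$ is the least
energy of a path $(\zeta,y)$ in the hyperbolic plane $d\zeta^2+e^{-2\zeta}dy^2$ with $y(1)-y(-1)=R$. The
curve $r \mapsto (-\log\cosh r,\tanh r)$ is a unit speed geodesic of this plane. For a large $D$, put
$$
K=2\log D, \qquad \zeta_0(\tau)=-\log\cosh(D\tau-K), \qquad R=\tanh(D-K)+\tanh(D+K)=2+o(1).
$$
By the CAT(0) inequality, a path on $[-1,1]$ which at some moment is at distance $\delta$ from the
constant speed geodesic with the same endpoints has energy exceeding that of the geodesic by at least
$2\delta^2$. So
$$
\Phi_*(\zeta_0)=2D^2, \qquad \Phi_*(\zeta) \ge 2D^2+2\|\zeta-\zeta_0\|_\infty^2.
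$$
If $\|\zeta-\zeta_0\|_\infty \le 1$, then $\int_{-1}^0e^{2\zeta}d\tau=O(D^{-5})$, while
$\int_0^1e^{2\zeta}d\tau$ is of order $D^{-1}$. Hence $\Phi(\zeta)=\Phi_*(\zeta)+O(D^{-3})$. This proves the
first inequality of \eqref{eq:barrier}, and shows that the second infimum is $2D^2+o(1)$.

Now let $\zeta_1=-\log\cosh r(\tau)$, where $r=(D+K)\tau$ for $\tau \le 0$ and $r=(D-K)\tau$ for
$\tau \ge 0$. Then $\Phi_*(\zeta_1) \le 2D^2+2K^2$, and the integral of $e^{2\zeta_1}$ over each half of $I$
is $(1+o(1))D^{-1}$. Therefore
$$
\Phi(\zeta_1) \le 2D^2+2K^2-(4+o(1))\bigl(\tfrac12-\tfrac1{1+k}\bigr)D,
$$
which is less than $2D^2-1$ for large $D$.
\end{proof}

Let $H=\pi(h)$ and $E=\pi(X)$, so that $[H,E]=E$. Denote $\fv_s$ the eigenspace of $H$ in $\fv$ with the
eigenvalue $s$, and introduce two filtrations of $\fv$:
$$
V_s^+=e^{E}\bigoplus_{r \le s}\fv_r, \qquad V_s^-=e^{-E}\bigoplus_{r \le s}\fv_r.
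$$
For $Y \in V_s^+$, let $Y^+$ be the $\fv_s$-component of $e^{-E}Y$. For $Y \in V_{s'}^-$, let $Y^-$ be the
$\fv_{s'}$-component of $e^{E}Y$. The right invariant (Killing) field generated by $Y \in \fv$ has the value
$Y_q=\pi(q)^{-1}Y$ at $q \in Q$. The two filtrations describe its growth at the two ends of $\gamma$,
because by \eqref{eq:gamma},
\begin{equation}\label{eq:ends}
\pi(\gamma(t))^{-1}=\exp(e^{-t}E)\,(\cosh t)^H e^{-E}=\exp(-e^{t}E)\,(\cosh t)^H e^{E}.
\end{equation}

\begin{lemma}\label{l:main}
Let $\sigma$ be the least value of $s+s'$ for which $V_s^+ \cap V_{s'}^- \ne 0$.

\emph{1.} $\sigma \ge 0$.

\emph{2.} If $\sigma=0$, then $\|Y^-\|=4^{-s}\|Y^+\|$ for all $s$ and all $Y \in V_s^+ \cap V_{-s}^-$.
\end{lemma}

\begin{proof}
Assuming that one of the assertions fails, we construct a geodesic of $G$ which does not minimize the
energy.

\emph{Step 1. The vectors $Y$ and $w$.}
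Choose $s,s'$ with $s+s'=\sigma \le 0$ and $V_s^+ \cap V_{s'}^- \ne 0$; if $\sigma=0$, choose them so that
assertion 2 fails. By the minimality of $\sigma$, both $\|U^+\|^2$ and $\|U^-\|^2$ are positive definite
forms on $V_s^+ \cap V_{s'}^-$. Let $Y$ be an eigenvector of one with respect to the other, normalized by
$\|Y^+\|=2^s$. If $\sigma=0$, we choose it with $\|Y^-\| \ne 2^{-s}$. The linear forms
$\<U^+,Y^+\>/\|Y^+\|^2$ on $V_s^+$ and $\<U^-,Y^-\>/\|Y^-\|^2$ on $V_{s'}^-$ agree on the intersection, so
both are restrictions of $\<U,w\>$ for some $w \in \fv$. We have $\<Y_q,w_q\>=\<Y,w\>=1$ for all $q \in Q$.

By \eqref{eq:ends}, as $t \to +\infty$,
$$
Y_{\gamma(t)}=(\cosh t)^{s}\bigl(Y^++o(1)\bigr), \qquad
w_{\gamma(t)}=(\cosh t)^{-s}\bigl(\|Y^+\|^{-2}Y^++o(1)\bigr),
$$
and the same holds as $t \to -\infty$, with $s'$ and $Y^-$ in place of $s$ and $Y^+$. Choose $A \in \fa'$
with $\la(A)=s$, and put $\Gamma(t)=\gamma(t)\exp(tA)$ and $N(t)=\|w_{\Gamma(t)}\|^2$. Then $\log N$ is
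Lipschitz, and
\begin{equation}\label{eq:N}
\lim_{t \to +\infty}N(t)=1, \qquad \lim_{t \to -\infty}e^{-2\sigma t}N(t)=k, \qquad
\lim_{t \to \pm\infty}\|Y_{\Gamma(t)}\|\,\|w_{\Gamma(t)}\|=1,
\end{equation}
where $k=4^{s'}\|Y^-\|^{-2}$. In particular $\inf N>0$, and $k \ne 1$ if $\sigma=0$.

\emph{Step 2. The limit functional.}
We apply Lemma~\ref{l:model}, using case (A) if $\sigma<0$, and case (B) with this $k$ if $\sigma=0$. On
the Euclidean space $\R \oplus \fa'$ of pairs $x=(\phi,z)$, consider the linear form
$\zeta(x)=\la(z)-s\phi$, and let $b>0$ be its norm. Choose $R$ so that $bR$ is the number given by
Lemma~\ref{l:model}. Choose $z_-,z_+ \in \fa'$ so that $\la(z_-),\la(z_+)$ are the boundary values of
$\zeta_0$; in case (A) take $z_\pm=0$. For paths $x: I \to \R \oplus \fa'$ from $(0,z_-)$ to $(0,z_+)$, put
$$
\Psi(x)=\int_I\|x'\|^2d\tau+R^2\Bigl(\int_Ie^{2\zeta(x)}d\nu\Bigr)^{-1}
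=b^{-2}\Phi(\zeta(x))+\int_I\|x_\perp'\|^2d\tau,
$$
where $x_\perp$ is the projection of $x$ to $\ker\zeta$. For $i=0,1$, let $x_i=(\phi_i,z_i)$ be the path
with $\zeta(x_i)=\zeta_i$ whose projection to $\ker \zeta$ is affine. By \eqref{eq:barrier},
\begin{equation}\label{eq:Psi}
\Psi(x_0)<\Psi(x) \ \text{ if } \|\zeta(x)-\zeta_0\|_\infty=1, \qquad
\Psi(x_1)<\Psi(x) \ \text{ if } \|\zeta(x)-\zeta_0\|_\infty \le 1.
\end{equation}
In case (A), all the paths $x$ and the function $\zeta_0$ are extended by zero to $\tau<0$.

\emph{Step 3. Long curves in $Q$.}
Let $L \to \infty$. In case (B), put $T=L$. In case (A), define $T$ by $\int_{-T}^0N\,dt=KL$, so that
$T=O(\log L)$. Below, the integrals in $t$ are taken over $[-T,L]$, and the constants do not depend on $L$.
Consider the $H^1$-curves
$$
q(t)=p(t)\exp(tA+z(t)), \qquad p(t) \in P, \quad z(t) \in \fa', \quad t \in [-T,L],
$$
such that $p$ joins $\gamma(-T)$ to $\gamma(L)$ and $z$ joins $z_-$ to $z_+$. For such a curve, put
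$$
\phi(t)=d(\gamma(-T),p(t))-(t+T), \qquad x_q=(\phi,z), \qquad \kappa=\int\|\dot p\|\,dt-(T+L) \ge 0.
$$
By the triangle inequality, $0 \le \int_{-T}^t(\|\dot p\|-1)-\phi(t) \le \kappa$. Up to an additive
constant determined by the endpoints, the functional \eqref{eq:reduced} equals $L^{-1}\Psi_L(q)$, where
\begin{equation}\label{eq:PsiL}
\Psi_L(q)=2L\kappa+L\int\bigl((\|\dot p\|-1)^2+\|\dot z\|^2\bigr)dt+LR^2\Bigl(\int\|w_q\|^2dt\Bigr)^{-1}.
\end{equation}

We say that a sequence of such curves, with $L \to \infty$, \emph{tends to $x$} if $\kappa \to 0$ and
$x_q(t)-x(t/L) \to 0$ uniformly. We claim that then $\|w_q\|^{-1}$ and $\|Y_q\|$ are uniformly bounded, and
\begin{equation}\label{eq:limits}
\frac1L\int\|w_q\|^2dt \to \int_Ie^{2\zeta(x)}d\nu, \qquad
\frac1L\int\|w_q\|^2\bigl(\|w_q\|^2\|Y_q\|^2-1\bigr)dt \to 0.
\end{equation}
Indeed, by Lemma~\ref{l:lens}, $p(t)=\gamma(t+\phi(t))\,p_*(t)$, where $p_*(t)$ stays in a fixed compact
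subset of $P$. Moreover, as $\phi$ is bounded, for any neighborhood of the identity there is $t_0$ such
that $p_*(t)$ lies in it when $|t| \ge t_0$ and $L$ is large. Since
$q=\Gamma(t+\phi)\exp(z-\phi A)\,p_*$ and $\la(z-\phi A)=\zeta(x_q)$, we have
$$
w_q=e^{\zeta(x_q)}\pi(p_*)^t\,w_{\Gamma(t+\phi)}, \qquad Y_q=e^{-\zeta(x_q)}\pi(p_*)^{-1}Y_{\Gamma(t+\phi)}.
$$
The segment $|t| \le t_0$ contributes $O(1)$ to both integrals, and the claim follows from \eqref{eq:N}.
In case (A), we also use that $x_q \to 0$ uniformly on $[-T,0]$; this segment produces the mass $K$ at $0$.

If $\Psi_L(q)$ is bounded, then $\kappa=O(L^{-1})$, and the function
$\tau \mapsto (\int_{-T}^{L\tau}(\|\dot p\|-1),\,z(L\tau))$ is bounded in $H^1$. So a subsequence tends to
some $x$, and by \eqref{eq:limits} and lower semicontinuity,
\begin{equation}\label{eq:liminf}
\liminf\,(\Psi_L(q)-2L\kappa) \ge \Psi(x).
\end{equation}

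\emph{Step 4. The geodesic.}
From now on, let $q$ minimize $\Psi_L$ under the constraint $|\zeta(x_q(t))-\zeta_0(t/L)| \le 1$ for all
$t$. The minimizer exists, as the constraint is closed and the last term of \eqref{eq:reduced} is continuous
under uniform convergence. The curve with $p(t)=\gamma(t+\phi_0(t/L))$ and $z(t)=z_0(t/L)$ satisfies the
constraint for large $L$, so by \eqref{eq:limits}, $\Psi_L(q) \le \Psi(x_0)+o(1)$. Pass to a subsequence
tending to some $x$. By \eqref{eq:liminf}, $\Psi(x) \le \Psi(x_0)$, so \eqref{eq:Psi} gives
$\|\zeta(x)-\zeta_0\|_\infty<1$ and $\Psi(x_1)<\Psi(x)$.

Hence for large $L$ the constraint is not attained, and $q$ is a critical point of \eqref{eq:reduced}. Let
$g=mq$ be the geodesic given by assertion 2 of Lemma~\ref{l:facts}. By \eqref{eq:limits}, $\ve=O(L^{-1})$,
and so $\int\|\nabla_{\dot q}\dot q\|\,dt \le C\ve R=O(L^{-1})$. As the mean value of $\|\dot p\|$ is
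$1+\kappa/(T+L)$, we get $\|\dot p\|=1+O(L^{-1})$ uniformly.

\emph{Step 5. A curve of smaller energy.}
Let $\chi$ be the reparametrization of $[-T,L]$ for which the speed of $p \circ \chi$ is
$1+L^{-1}\phi_1'(t/L)+\kappa/(T+L)$. Then $\dot\chi=1+O(L^{-1})$ and $\chi(t)-t=O(1)$. The curves
$$
\tilde q(t)=p(\chi(t))\exp(tA+z_1(t/L))
$$
have the same endpoints and the same $\kappa$ as $q$, and they tend to $x_1$. By \eqref{eq:PsiL} and
\eqref{eq:limits}, $\Psi_L(\tilde q)=2L\kappa+\Psi(x_1)+o(1)$. So by \eqref{eq:liminf},
\begin{equation}\label{eq:gain}
\liminf\,(\Psi_L(q)-\Psi_L(\tilde q)) \ge \Psi(x)-\Psi(x_1)>0.
\end{equation}

It remains to lift $\tilde q$ to $G$. Write $\tilde w=w_{\tilde q}$, $\tilde Y=Y_{\tilde q}$,
$\tilde m=m \circ \chi$, and $\tilde\ve=R\,(\int\|\tilde w\|^2dt)^{-1}=O(L^{-1})$. The elements
$q(\chi(t))$ and $\tilde q(t)$ differ by a bounded element of $\exp\fa'$, which acts on $\fv$ as a scalar.
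Therefore
$$
\tilde m^{-1}\dot{\tilde m}=\rho\,\pi(\tilde q)\tilde w, \qquad 0<\rho(t)=O(L^{-1}), \qquad
\int\rho\,\|\tilde w\|^2dt=\int\<w,m^{-1}\dot m\>\,dt=R.
$$
Define $\theta$ by $\dot\theta=(\tilde\ve-\rho)\|\tilde w\|^2$ and $\theta(-T)=0$. Then $\theta(L)=0$ and
$|\theta| \le R$, so the curve $\tilde g=\tilde m\exp(\theta Y)\,\tilde q$ has the same endpoints as $g$. By
\eqref{eq:velocity}, the $\fm$-component of its velocity is
$$
\rho\,e^{-\theta\,\ad_{\tilde Y}}\tilde w+\dot\theta\,\tilde Y=\tilde\ve\,\tilde w+W, \qquad
W=(\tilde\ve-\rho)\bigl(\|\tilde w\|^2\tilde Y-\tilde w\bigr)+\rho\,\bigl(e^{-\theta\,\ad_{\tilde Y}}-\mathrm{id}\bigr)\tilde w.
$$
Let $\delta^2=\|\tilde w\|^2\|\tilde Y\|^2-1=\|\tilde Y \wedge \tilde w\|^2$. The vector
$\|\tilde w\|^2\tilde Y-\tilde w$ has length $\delta\|\tilde w\|$, and
$\|[\tilde Y,\tilde w]\| \le C\delta$. As $\theta$, $\|\tilde Y\|$ and $\|\tilde w\|^{-1}$ are bounded,
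$\|W\| \le CL^{-1}\delta\|\tilde w\|$. By \eqref{eq:limits}, $\int\|W\|^2dt=o(L^{-1})$, while
$\int\|\tilde\ve\,\tilde w\|^2dt=\tilde\ve R=O(L^{-1})$.

So the energy of $\tilde g$ is the value of \eqref{eq:reduced} at $\tilde q$, up to $o(L^{-1})$. By
\eqref{eq:gain}, for large $L$ it is smaller than the energy of the geodesic $g$. This is impossible in
the absence of conjugate points.
\end{proof}

\subsection{The Einstein condition}\label{ss:einstein}

We no longer normalize the metric. Let $X_i$ be an orthonormal basis of $\fu$ with $[h,X_i]=a_iX_i$,
$a_i>0$. As before, $H=\pi(h)$; by (ii) and (iii), $H \ne 0$. The standard formulas for the Ricci tensor of a
solvmanifold of Iwasawa type (see \cite{H2}) give
\begin{align}
\Ric(A,B)&=-\Tr(\ad_A\ad_B), \qquad A,B \in \fa, \label{eq:RicA}\\
\Ric(X_i,X_i)&=r_i-\tfrac12\|\pi(X_i)\|^2-a_i\Tr\ad_h, \label{eq:RicX}
\end{align}
where $r_i=\tfrac14\sum_{j,l}\<[X_j,X_l],X_i\>^2-\tfrac12\sum_j\|[X_i,X_j]\|^2$. Here we used that $\fm$ is
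an ideal and $\fu$ is a subalgebra. As $\<[X_j,X_l],X_i\>=0$ unless $a_i=a_j+a_l$, we have
$\sum_ia_ir_i=0$.

\begin{lemma}\label{l:sl2}
\emph{1.} Let $X \in \fu$ be a unit vector with $[h,X]=aX$, and let $E=\pi(X)$. Then
$$
[E,E^t]=2aH, \qquad \|E\|^2=2\|H\|^2.
$$

\emph{2.} $r_i=\sum_ja_j(a_i-a_j)$.
\end{lemma}

\begin{proof}
We first show that $\Tr H=0$ and that
\begin{equation}\label{eq:lower}
\|E\|^2 \ge 2\|H\|^2, \quad \text{with equality only if } [E,E^t]=2aH.
\end{equation}
These statements are invariant under scaling of the metric, so we can take $a=1$. The operator $E$ maps
$\fv_s$ to $\fv_{s+1}$, so every $\fv$ is a direct sum of Jordan blocks with bases $Z,EZ,\ldots,E^lZ$, where
$Z \in \fv_s$ and $E^{l+1}Z=0$. For such a block, $e^EZ \in V_s^+ \cap V_{s+l}^-$, and so $2s+l \ge 0$ by
assertion 1 of Lemma~\ref{l:main}. Thus the trace $\tfrac12(l+1)(2s+l)$ of $H$ on every block is
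nonnegative. On the other hand, by \eqref{eq:RicA},
$$
0=c\,\<A_0,h\>=\sum_{\fv}\la(A_0)\Tr H_{|\fv},
$$
and all the numbers $\la(A_0)$ are positive. Hence $s=-l/2$ for every block. So $\Tr H=0$, we have
$\sigma=0$ for every $\fv$, and there is an operator $F$ preserving each block such that
$$
[H,E]=E, \qquad [H,F]=-F, \qquad [E,F]=2H.
$$

Let $\omega=\exp\tfrac{\pi}{2}(E-F)$. A computation in $\mathrm{SL}(2,\R)$ gives
$$
\omega H\omega^{-1}=-H, \qquad \omega E\omega^{-1}=-F, \qquad e^{2E}=e^{F/2}\,4^H\omega\,e^{F/2}.
$$
For $Z \in \fv_s$, put $Y=e^Ee^{-F/2}Z$. Then $e^EY=4^{-s}e^{F/2}\omega Z$, so $Y \in V_s^+ \cap V_{-s}^-$,
with $Y^+=Z$ and $Y^-=4^{-s}\omega Z$. By assertion 2 of Lemma~\ref{l:main}, $\|\omega Z\|=\|Z\|$. As
$\omega$ permutes the mutually orthogonal spaces $\fv_s$, it is an orthogonal operator, and
$\|F\|=\|E\|$. Since $\Tr EF=\Tr([H,E]F)=\Tr(H[E,F])=2\|H\|^2$, we obtain
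$$
0 \le \|E-F^t\|^2=2\|E\|^2-4\|H\|^2,
$$
which proves \eqref{eq:lower}.

Now $\Tr\ad_h=\sum_ja_j$, and $c=\sum_ja_j^2+\|H\|^2$ by \eqref{eq:RicA}. So \eqref{eq:RicX} reads
$$
\tfrac12\|\pi(X_i)\|^2-\|H\|^2=r_i-\sum_ja_j(a_i-a_j).
$$
Multiply by $a_i$ and sum over $i$. The right hand sides add up to zero, and the left hand sides are
nonnegative by \eqref{eq:lower}. So both sides vanish for every $i$. As the basis can be chosen to contain
$X$, both assertions follow.
\end{proof}

Let $\mathcal S=\mathrm{GL}(\fm)/\mathrm O(\fm)$, a symmetric space of nonpositive curvature. Its tangent
space at the origin $o$ is the space of symmetric operators on $\fm$, with the inner product $\Tr ST$.

\begin{lemma}\label{l:totgeod}
The map $p \mapsto \pi(p)o$ is a homothety of $P$ onto a complete totally geodesic submanifold of
$\mathcal S$.
\end{lemma}

\begin{proof}
Operators lying in different eigenspaces of $\ad_H$ are orthogonal. So by assertion 1 of
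Lemma~\ref{l:sl2}, $\|\pi(U)\|^2=2\|H\|^2\|U\|^2$ for $U \in \fu$, and the symmetric part of $\pi(U)$ has
norm $\|H\|\,\|U\|$ for $U \in \fp$. Hence our map is a homothetic immersion. The tangent space to its image
at $o$ is $\mathfrak t=\{\pi(U)+\pi(U)^t: U \in \fp\}$.

Let $a_*=\max a_i$, and let $Z$ be one of the $X_i$'s with $a_i=a_*$. It lies in the center of $\fu$.
Define a skew-symmetric operator $J_Z$ on $\fu$ by $\<J_ZU,U'\>=\<Z,[U,U']\>$. By assertion 2 of
Lemma~\ref{l:sl2},
\begin{equation}\label{eq:traceJ}
\Tr J_Z^{}J_Z^t=\sum_j\|J_ZX_j\|^2=\sum_j4a_j(a_*-a_j).
\end{equation}
The terms with $a_j=a_*$ vanish on both sides. Let $X$ be a unit vector with $[h,X]=aX$, $a<a_*$, and put
$E=\pi(X)$ and $B=[E^t,\pi(Z)]$. As $E$ commutes with $\pi(Z)$,
$$
\|B\|^2=\<\pi(Z),[[E,E^t],\pi(Z)]\>=2aa_*\|\pi(Z)\|^2.
$$
For $U \in \fu$, we have $\<B,\pi(U)\>=\<\pi(Z),\pi([X,U])\>=\<\pi(J_ZX),\pi(U)\>$, so $\pi(J_ZX)$ is the
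projection of $B$ to $\pi(\fu)$. It follows that
\begin{equation}\label{eq:bessel}
\|J_ZX\|^2 \le 2aa_*, \quad \text{with equality only if } [\pi(X)^t,\pi(Z)]=\pi(J_ZX).
\end{equation}
The skew-symmetric operator $J_Z$ interchanges the eigenspaces of $\ad_h$ with the eigenvalues $a$ and
$a_*-a$, so its restrictions to them have the same operator norm. Therefore
$$
\|J_ZX\|^2 \le 2a_*\min(a,a_*-a) \le 4a(a_*-a),
$$
and the second inequality is strict unless $a=a_*/2$. Comparing this with \eqref{eq:traceJ} we find that
every $a_j$ is $a_*/2$ or $a_*$, and that \eqref{eq:bessel} is an equality.

For $S=\pi(U)$, $U \in \fp$, the curve $\exp(tS)o$ has the acceleration $\tfrac12[S,S^t]$ at $t=0$. We claim
that $[S,S^t] \in \mathfrak t$. For $U=h$ this is trivial, and for a root vector it is assertion 1 of
Lemma~\ref{l:sl2}. The mixed term for $h$ and a root vector $X$ is $-a(\pi(X)+\pi(X)^t)$. The mixed term for
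$X$ and $Z$ as above is $-(B+B^t)$, and $B=\pi(J_ZX)$. This proves the claim.

So the second fundamental form vanishes at the identity, and hence everywhere, by equivariance. As $P$ is
complete, our map is a covering of the totally geodesic submanifold $\exp(\mathfrak t)o$. The latter is
simply connected, so the map is bijective.
\end{proof}

Let $\mathcal I$ be the identity component of the isometry group of $G$.

\begin{lemma}\label{l:reflection}
There is an isometry in $\mathcal I$ which fixes the identity of $G$, and whose differential fixes
$\fa'$ pointwise and sends $h$ to $-h$.
\end{lemma}

\begin{proof}
Take $E$ as in Lemma~\ref{l:sl2}, so that $E$, $H$, $E^t$ span a Lie algebra isomorphic to
$\mathfrak{sl}_2$. The Lie bracket of $\fm$, viewed as an element of $\Lambda^2\fm^* \otimes \fm$, is
annihilated by the derivations $E$ and $H$. A highest weight vector of weight zero spans a trivial module,
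so $E^t$ is also a derivation. Hence the operators $\omega_t=\exp t(E-E^t)$ are orthogonal automorphisms of
$\fm$. They commute with $\pi(\fa')$.

By Lemma~\ref{l:totgeod}, $\mathfrak t$ is a Lie triple system. As
$a(E-E^t)=[H,E+E^t] \in [\mathfrak t,\mathfrak t]$, the operators $\omega_t$ preserve the submanifold
$\pi(P)o$. So they induce isometries $f_t$ of $P$, which fix the identity and satisfy
$\pi(f_t(p)) \in \omega_t\,\pi(p)\,\mathrm O(\fm)$. In other words,
$$
\|\pi(f_t(p))^{-1}\omega_tY\|=\|\pi(p)^{-1}Y\| \qquad \text{for all } p \in P, \ Y \in \fm.
$$
Regard $\omega_t$ as an automorphism of the group $\exp\fm$. By \eqref{eq:velocity}, the map
$$
m\,p\exp z \mapsto \omega_t(m)\,f_t(p)\exp z, \qquad m \in \exp\fm, \ p \in P, \ z \in \fa',
$$
is an isometry of $G$. For $t=\frac{\pi}{2a}$ we have $\omega_tH\omega_t^{-1}=-H$, and so
$f_t(\exp rh)=\exp(-rh)$ for all $r$.
\end{proof}

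The last step uses a Bochner argument, in the spirit of Dotti's theorem on unimodular transitive groups
\cite{D}.

\begin{lemma}\label{l:symmetric}
The group $\mathcal I$ is semisimple, and $G$ is a symmetric space.
\end{lemma}

\begin{proof}
Suppose that Killing fields $B_1,\ldots,B_l$, $l>0$, form a basis of an abelian ideal $\mathfrak b$ of the
Lie algebra of $\mathcal I$. They are linearly independent at every point. Indeed, if $B \in \mathfrak b$
vanishes at a point, then $\ad_B$ is semisimple, as the isotropy group is compact, and is also nilpotent.
So $B$ is central, and vanishes everywhere by transitivity.

Let $f=\log\|B_1 \wedge \ldots \wedge B_l\|$. Under $\psi \in \mathcal I$, this function changes by the
constant $-\log|\det\Ad_{\psi|\mathfrak b}|$. Hence $\nabla f$ is $\mathcal I$-invariant, and at the
identity it is orthogonal to $[\g,\g]=\n$. By Lemma~\ref{l:reflection}, it is also orthogonal to every
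extreme ray of the cone spanned by $\Delta$. These rays span $\fa$, so $f$ is constant.

Choose the $B_i$'s orthonormal at some point. Since they are commuting Killing fields,
$\nabla\<B_i,B_j\>=-2\nabla_{B_j}B_i$, and this vector is orthogonal to all of $B_1,\ldots,B_l$. As the
operator $\nabla B_i$ is skew-symmetric, $\|\nabla B_i\|^2 \ge 2\sum_j\|\nabla_{B_j}B_i\|^2$ at that point.
By the Bochner formula, the Laplacian of $f$ there is
$$
\sum_i\bigl(\|\nabla B_i\|^2-\Ric(B_i,B_i)\bigr)-\tfrac12\sum_{i,j}\|\nabla\<B_i,B_j\>\|^2 \ge cl>0.
$$
This contradiction shows that $\mathcal I$ is semisimple.

A central element of $\mathcal I$ commutes with the left translations, so it is the right translation by
some $\exp U \in G$, with $e^{\ad_U}$ orthogonal. The eigenvalues of $\ad_U$ are real and the center of $\g$
is trivial, so $U=0$. Thus $\mathcal I$ has trivial center. Its isotropy subgroup is compact and the quotient
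$G$ is contractible, so the isotropy subgroup is a maximal compact subgroup. Every invariant metric on such
a quotient is symmetric.
\end{proof}

Together with the reductions of Section~\ref{s:plan}, Lemma~\ref{l:symmetric} proves the Theorem.

\end{document}
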